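\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\btau}{\boldsymbol{\tau}}
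\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\grad}{\boldsymbol{\nabla}}

\begin{document}

\title[Weak-Strong Uniqueness and Wall Layers]{Weak-Strong Uniqueness\\ and Viscous Wall Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak-strong uniqueness of a smooth Euler flow, past a body or in a bounded domain of $\R^3$, among inviscid limits of arbitrary Leray-Hopf solutions. Nothing is assumed about compactness or about the pressure. We prove that the limiting skin friction is an $L^{3/2}$ function, equal at almost every point of the wall to the mean friction of a statistically stationary Navier-Stokes flow in a half-space with finite dissipation per unit area. It follows that the smooth solution is selected if the anomalous dissipation is singular with respect to surface measure, or if a pointwise form of the Drivas-Nguyen condition holds almost everywhere, or if the normal velocity in the Kato layers tends to zero in measure. Each condition is also necessary. We obtain as well an unconditional bound on layer separation with an explicit constant, and we show that a Liouville theorem in the half-space would give unconditional uniqueness. The almost-everywhere criterion is false for general admissible Euler solutions, for which one singular point on the wall suffices to destroy uniqueness.

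\smallskip
\noindent\textbf{Keywords}: Weak-strong uniqueness, d'Alembert paradox, inviscid limit, Kato layer, skin friction
\end{abstract}
\maketitle

\section{Introduction}

In the absence of walls, a smooth solution of the incompressible Euler equations is unique among all generalized solutions whose energy does not exceed its initial value \cite{lions,BDS}. It is therefore the inviscid limit of Navier-Stokes solutions for as long as it exists. With walls the first statement is false \cite{BSW,VY1,wiedemann} and the second is an open problem. The question is most pressing for flow past a body. There the potential solution is smooth for all time and, at constant speed, exerts no drag, so that weak-strong uniqueness would carry the d'Alembert paradox over to slightly viscous fluids on any fixed time interval. Simulations of planar flows with walls have pointed both against convergence \cite{NWKFS} and, recently, in its favor \cite{CB}.

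For general data, convergence is known only conditionally. Kato \cite{kato} showed that it is equivalent to vanishing dissipation in a layer of width $O(\nu)$. Later criteria use tangential derivatives \cite{wang}, the energy in the layer and related integrals \cite{kelliher07,kelliher23}, one-sided bounds on vorticity \cite{CKV}, equicontinuity of the momentum flux together with a uniform bound on the velocity \cite{CEIV}, or the skin friction \cite{BT,kelliher17}. Quan and Eyink \cite{QE} treated the potential flow past a body. Assuming smooth Navier-Stokes solutions whose velocity and pressure converge strongly, they proved that the limit is the potential flow if the streamwise skin friction has zero integral over the body. They also obtained uniqueness in bounded domains from the condition of Drivas and Nguyen \cite{DN}: the velocity is bounded near the wall and its normal component tends to zero there uniformly. The strongest unconditional result that we know is that of Vasseur and Yang \cite{VY1,VY2}. They bound local averages of the wall vorticity in weak $L^{3/2}$ by the dissipation in the Kato layer, and deduce a bound on the distance between any inviscid limit and the smooth solution.

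Our aim is to remove the a priori assumptions on the solutions in \cite{QE}, and to replace uniform or integral conditions by conditions that hold only almost everywhere or in measure. We do so by identifying the limiting skin friction point by point. Magnified by the factor $1/\nu$ about a typical point of the wall, Leray-Hopf solutions converge in law, along a subsequence, to a stationary random Navier-Stokes flow in a half-space, which we call a wall layer. The limiting friction is the mean friction of that layer, and the dissipation of the layer is at most the surface density of the anomalous dissipation. Friction therefore cannot survive on a set of zero area, nor be carried by rare events in the Kato layer, however intense. This restriction is of viscous origin. We construct admissible Euler solutions which leave the smooth solution by pushing on a single point of the wall, and which consequently are not viscosity solutions.

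We do not decide whether the inviscid limit always selects the smooth solution. We do show that it can fail to do so only if there is a wall layer with nonzero friction and finite dissipation. Section \ref{sec:statement} contains the statements and compares them with earlier work, and the three sections after it contain the proofs.

\section{Statement of the Main Results}\label{sec:statement}

Let $\Omega\subset\R^3$ be a domain with compact $C^\infty$ boundary, either bounded or the exterior of a body $B$. Write $d(\bx)$ for the distance to $\partial\Omega$ and $\Omega_h=\{\bx\in\Omega:d(\bx)<h\}$. Near the wall, $d$, the nearest-point projection $\pi$ and the normal $\bn=\grad d$, which points into the fluid, are smooth. Let $H$ be the closure in $L^2(\Omega)$ of the divergence-free fields in $C_c^\infty(\Omega)$. We put $\Sigma_t=\partial\Omega\times[0,t]$ and $\Sigma=\Sigma_T$, with points $z=(\by,t)$ and measure $d\sigma=dS\,dt$. Finally, $B_r$ is the ball of radius $r$ about the origin,
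\[
K_r=B_r\times(-r,r),\qquad C_r(z)=(z+K_r)\cap(\Omega\times(0,T)),
\]
and $a_\pm=\max\{\pm a,0\}$.

Fix a smooth far-field velocity $\bV(t)$, with $\bV=0$ if $\Omega$ is bounded. Throughout, $(\bU,P)$ is a solution in $C^\infty(\bar\Omega\times[0,T])$ of
\begin{equation}\label{euler}
\partial_t\bU+\bU\cdot\grad\bU+\grad P=0,\qquad \grad\cdot\bU=0,\qquad \bU\cdot\bn|_{\partial\Omega}=0,
\end{equation}
with $\bU-\bV\in C^1([0,T];H^3(\Omega))$. We denote by $\|\bS(t)\|$ the supremum over $\Omega$ of the operator norm of $\bS=\frac12(\grad\bU+\grad\bU^\top)$. The main example is the potential flow $\bU=\bu_\phi$ past $B$, for any $T$. Indeed $\bu_\phi-\bV$ is linear in $\bV(t)$ and is $O(|\bx|^{-3})$ together with its derivatives.

To define viscous solutions, take $\vartheta\in C_c^\infty(\R^3)$ equal to $1$ near $\partial\Omega$ and let $\bb=\bV-\grad\times(\frac12\vartheta\,\bV\times\bx)$. This field vanishes near the wall and equals $\bV$ far away. A \emph{Leray-Hopf solution} is a field $\bu^\nu=\bb+\ba^\nu$, with $\ba^\nu\in C_w([0,T];H)\cap L^2(0,T;H_0^1(\Omega))$, which has the following two properties for every $t\in[0,T]$. First, the functional
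\begin{equation}\label{residual}
\begin{aligned}
\cR^\nu_t(\bphi)={}&-\Big[\int_\Omega(\bu^\nu-\bV)\cdot\bphi\Big]_0^t\\
&+\int_0^t\!\!\int_\Omega\big[(\bu^\nu-\bV)\cdot\partial_t\bphi-(\bu^\nu\cdot\grad\bu^\nu)\cdot\bphi-\nu\grad\bu^\nu:\grad\bphi\big],
\end{aligned}
\end{equation}
defined for $\bphi\in C^1([0,T];H\cap H^1(\Omega))$, vanishes whenever $\bphi|_{\partial\Omega}=0$. Second,
\begin{equation}\label{energy}
\Big[\tfrac12\|\ba^\nu\|_{L^2}^2\Big]_0^t\le-\int_0^t\!\!\int_\Omega\big[(\partial_t(\bb-\bV)+\bu^\nu\cdot\grad\bb)\cdot\ba^\nu+\nu\grad\bu^\nu:\grad\ba^\nu\big].
\end{equation}
These are the solutions produced by the usual Galerkin construction. We let $\nu\to0$ along a sequence. If $\ba^\nu(0)$ is bounded in $L^2$, then \eqref{energy} and Gr\"onwall's inequality give
\begin{equation}\label{apriori}
\sup_t\|\bu^\nu-\bV\|_{L^2}^2+\nu\int_0^T\!\!\int_\Omega|\grad\bu^\nu|^2\le M
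\end{equation}
with $M$ independent of $\nu$.

The number $\cR_t^\nu(\bphi)$ depends only on the trace $\bpsi=\bphi|_{\partial\Omega}$, and every smooth tangent field $\bpsi$ on $\Sigma$ is such a trace; see \eqref{corrector}. We define the \emph{skin friction} by $\langle\btau_w^\nu,\bpsi\rangle_t:=\cR_t^\nu(\bphi)$. For a smooth solution this equals $\int_{\Sigma_t}\nu\,\partial_n\bu^\nu\cdot\bpsi\,d\sigma$. If $\bphi$ is smooth with bounded support, then $\int_\Omega\bphi=0$, and so
\begin{equation}\label{friction}
\langle\btau_w^\nu,\bpsi\rangle_t=-\Big[\int_\Omega\bu^\nu\cdot\bphi\Big]_0^t+\int_0^t\!\!\int_\Omega\big[\bu^\nu\cdot\partial_t\bphi+(\bu^\nu\otimes\bu^\nu-\nu\grad\bu^\nu):\grad\bphi\big].
\end{equation}

We next describe the flows that appear at the viscous scale. Let $X$ be the Polish space $L^2_{\rm loc}(\R^3\times\R;\R^3)$, with variables $(\bxi,s)$. Given a unit vector $\bn$, write $\zeta=\bxi\cdot\bn$ and $\bv=\bv_\parallel+v_n\bn$ with $\bv_\parallel\perp\bn$. We say that $\bv$ \emph{solves Navier-Stokes} in an open set if
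\begin{equation}\label{unitNS}
\iint\big[\bv\cdot(\partial_s\bphi+\Delta\bphi)+\bv\otimes\bv:\grad\bphi\big]\,d\bxi\,ds=0
\end{equation}
for all smooth divergence-free $\bphi$ compactly supported in that set.

\begin{definition}
A \emph{wall layer} with normal $\bn$ is a Borel probability measure $\PP$ on $X$ with the following properties.
\begin{enumerate}[(W1)]
\item Almost every $\bv$ is divergence-free, vanishes in $\{\zeta<0\}$ and solves Navier-Stokes in $\{\zeta>0\}$.
\item $\PP$ is invariant under translations in $s$ and in the directions orthogonal to $\bn$. One-point expectations, denoted by a bar, thus depend only on $\zeta$.
\item $\grad\bv\in L^2_{\rm loc}(\R^4)$ almost surely, and $\cD(\PP):=\int_0^\infty\overline{|\grad\bv|^2}\,d\zeta<\infty$.
\end{enumerate}
\end{definition}

The no-slip condition is contained in (W1) and (W3). Nothing is prescribed at $\zeta=\infty$, from where the layer may draw momentum and energy. The last estimate below follows the method of Howard \cite{howard} and Doering-Constantin \cite{DC} for bounding turbulent transport.

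\begin{proposition}\label{prop}
For each wall layer there is a vector $\btau(\PP)\perp\bn$, its friction, such that
\begin{equation}\label{stress}
\bar\bv'(\zeta)-\overline{v_n\bv_\parallel}(\zeta)=\btau(\PP)\quad\text{for a.e. }\zeta>0 .
\end{equation}
Moreover $\bar\bv'\in L^2(0,\infty)$, and
\begin{equation}\label{layerbounds}
|\bar\bv'(\zeta)-\btau(\PP)|\le\tfrac12\zeta\,\cD(\PP),\qquad \cD(\PP)\ge\sqrt{8/3}\;|\btau(\PP)|^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Jensen's inequality gives $\int_0^\infty|\bar\bv'|^2\le\cD$, and incompressibility gives $\bar v_n=0$. Integrating $\partial_\zeta\bv$ from the wall, we find for $0\le\zeta_0<\zeta$ that
\[
\big(\overline{|\bv|^2}(\zeta)\big)^{1/2}\le(\zeta_0\cD)^{1/2}+\Big(\zeta\int_{\zeta_0}^\infty\overline{|\grad\bv|^2}\Big)^{1/2}.
\]
Thus $\overline{|\bv|^2}\le\zeta\cD$, and $\overline{|\bv|^2}=o(\zeta)$ as $\zeta\to\infty$.

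Take the expectation of \eqref{unitNS} with $\bphi=\grad\times(\chi(\bxi_\parallel,s)\lambda(\zeta)\,\be\times\bn)$, where $\be\perp\bn$, $\lambda\in C_c^\infty(0,\infty)$, and $\chi$ is a test function with integral $1$. The integral of $\bphi$ over $(\bxi_\parallel,s)$ is $\lambda'\be$, so $\int(\bar\bv'-\overline{v_n\bv_\parallel})\cdot\be\,\lambda''\,d\zeta=0$. The left side of \eqref{stress} is therefore affine in $\zeta$. It is the sum of an $L^2$ function and a function that is $o(\zeta)$, so it is constant.

Let $\tilde\bv=\bv-\bar\bv$ and $\tilde\cD=\int_0^\infty\overline{|\grad\tilde\bv|^2}=\cD-\int_0^\infty|\bar\bv'|^2$. Since $\bar v_n=0$,
\[
|\overline{v_n\bv_\parallel}|=|\overline{\tilde v_n\tilde\bv_\parallel}|\le\tfrac12\overline{|\tilde\bv|^2}\le\tfrac12\zeta\tilde\cD .
\]
This proves the first bound in \eqref{layerbounds}. If $\btau\ne0$, then $\tilde\cD>0$ because $\bar\bv'\in L^2$, and
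\[
\cD\ge\tilde\cD+\int_0^\infty\big(|\btau|-\tfrac12\zeta\tilde\cD\big)_+^2\,d\zeta=\tilde\cD+\frac{2|\btau|^3}{3\tilde\cD}\ge\sqrt{8/3}\;|\btau|^{3/2}.\qedhere
\]
\end{proof}

With the convention $\inf\emptyset=\infty$, we obtain a universal constant
\begin{equation}\label{Lambda}
\Lambda:=\inf\Big\{\frac{\cD(\PP)}{|\btau(\PP)|^{3/2}}:\ \PP\text{ a wall layer},\ \btau(\PP)\ne0\Big\}\in\big[\sqrt{8/3},\infty\big].
\end{equation}

\subsection{Prior work and the limiting skin friction}
For smooth solutions with strongly convergent velocity and pressure, Quan and Eyink \cite{QEinertial,QE} showed that $\btau_w^\nu$ has a limit $\btau_w$ in the sense of distributions. For Leray-Hopf solutions in bounded domains, the estimate of Vasseur and Yang \cite[Theorem 3]{VY2} controls the weak $L^{3/2}$ norm of the locally averaged friction by the total dissipation in the Kato layer. Our first theorem identifies the limit and gives a pointwise bound, hence a bound in $L^{3/2}$ itself. Extend $\bu^\nu$ by zero outside $\Omega\times(0,T)$, and for $z=(\by,t)\in\Sigma$ put
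\begin{equation}\label{blowup}
\bv_z^\nu(\bxi,s)=\bu^\nu(\by+\nu\bxi,t+\nu s),\qquad \hat\bu^\nu(z,\zeta)=\bu^\nu(\by+\nu\zeta\bn(\by),t).
\end{equation}
On $\Sigma\times(0,L)$, the function $\hat\bu^\nu$ represents the velocity in the Kato layer $\Omega_{L\nu}$.

\begin{theorem}\label{thm:layer}
Let $\bu^\nu$ be Leray-Hopf solutions with $\bu^\nu(0)-\bV(0)$ bounded in $L^2(\Omega)$. There are a subsequence, a finite measure $Q\geq0$ on $\bar\Omega\times[0,T]$, and a measurable family of wall layers $\PP_z$ with normal $\bn(\by)$, defined for a.e.\ $z\in\Sigma$, such that the following hold.
\begin{enumerate}[\upshape(a)]
\item For every bounded continuous function $F$ on $\Sigma\times X$,
\[
\int_\Sigma F(z,\bv_z^\nu)\,d\sigma\to\int_\Sigma\int_XF(z,\bv)\,d\PP_z(\bv)\,d\sigma .
\]
\item $\nu|\grad\bu^\nu|^2\to Q$ against $C_c(\bar\Omega\times[0,T])$, and $Q|_\Sigma\ge\cD(\PP_z)\,\sigma$.
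\item With $\btau_w(z):=\btau(\PP_z)$, for every smooth tangent field $\bpsi$ on $\Sigma$,
\[
\langle\btau_w^\nu,\bpsi\rangle_t\to\int_{\Sigma_t}\btau_w\cdot\bpsi\,d\sigma\quad\text{uniformly in }t\in[0,T].
\]
\end{enumerate}
In particular $\btau_w\in L^{3/2}(\Sigma)$. If $q$ is the density of the part of $Q|_\Sigma$ that is absolutely continuous with respect to $\sigma$, then
\begin{equation}\label{pointwise}
\sqrt{8/3}\;|\btau_w|^{3/2}\le q\quad\text{a.e. on }\Sigma .
\end{equation}
\end{theorem}

\begin{remark}
The use of translation-invariant measures to describe blow-ups is borrowed from the calculus of variations \cite{AM,SS}. The difficulty here is that \eqref{apriori} gives no local bound on the pressure of $\bv_z^\nu$, nor on its energy at fixed times, so that $\bv_z^\nu\otimes\bv_z^\nu$ might concentrate in time. Lemma \ref{lem:compact} shows that the no-slip condition prevents this.
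\end{remark}

\subsection{Main theorem statement}
In (v)--(vii) below, $\bn$ and $\bU$ are evaluated at the wall point $z$.

\begin{theorem}\label{thm:main}
Let $\bu^\nu$ be Leray-Hopf solutions with $\|\bu^\nu(0)-\bU(0)\|_{L^2(\Omega)}\to0$, and pass to a subsequence as in Theorem \ref{thm:layer}. Then for every $t\in[0,T]$,
\begin{equation}\label{separation}
\limsup_{\nu\to0}\|\bu^\nu(t)-\bU(t)\|_{L^2}^2\le\frac{8}{27\Lambda^2}\int_0^te^{2\int_s^t\|\bS\|}\int_{\partial\Omega}|\bU(s)|^3\,dS\,ds,
\end{equation}
where $8/(27\Lambda^2)\le1/9$. Furthermore, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\sup_{t\le T}\|\bu^\nu(t)-\bU(t)\|_{L^2}\to0$ and $\nu\int_0^T\!\int_\Omega|\grad\bu^\nu|^2\to0$.
\item $\int_{\Sigma_t}\bU\cdot\btau_w\,d\sigma\le\sqrt{8/3}\int_{\Sigma_t}|\btau_w|^{3/2}\,d\sigma$ for every $t\in[0,T]$.
\item $Q|_\Sigma$ is singular with respect to $\sigma$.
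\item For a.e.\ $z\in\Sigma$,
\[
\limsup_{r\to0}\limsup_{\nu\to0}\frac1{r^4}\int_{C_r(z)}|\bu^\nu|^2<\infty,\qquad
\liminf_{r\to0}\limsup_{\nu\to0}\frac1{r^4}\int_{C_r(z)}|\bu^\nu\cdot\bn|^2=0 .
\]
\item $\hat\bu^\nu\cdot\bn\to0$ in measure on $\Sigma\times(0,L)$ for every $L>0$.
\item $[(\hat\bu^\nu\cdot\bn)(\hat\bu^\nu\cdot\bU)]_-\to0$ in measure on $\Sigma\times(0,L)$ for every $L>0$.
\item $(\hat\bu^\nu\cdot\bU)_+\to0$ in measure on $\Sigma\times(0,L)$ for some $L>0$.
\end{enumerate}
If every wall layer has zero friction, that is, if $\Lambda=\infty$, then {\upshape(i)} always holds.
\end{theorem}

Every subsequence has a further subsequence to which the theorem applies. Hence \eqref{separation}, and the equivalence of (i) with each of (iv)--(vii), hold for the original sequence.

Call $\bu$ a \emph{viscosity solution} with datum $\bU(0)$ if it is the limit, in $L^2((\Omega\cap B_R)\times(0,T))$ for every $R$, of Leray-Hopf solutions with $\|\bu^\nu(0)-\bU(0)\|_{L^2}\to0$. For such a limit, (iv) is a condition on $\bu$ alone, and we obtain weak-strong uniqueness in the following form.

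\begin{corollary}\label{cor}
A viscosity solution $\bu$ with datum $\bU(0)$ equals $\bU$ if and only if, for a.e.\ $z\in\Sigma$,
\begin{equation}\label{aeDN}
\limsup_{r\to0}\frac1{r^4}\int_{C_r(z)}|\bu|^2<\infty\quad\text{and}\quad\liminf_{r\to0}\frac1{r^4}\int_{C_r(z)}|\bu\cdot\bn|^2=0 .
\end{equation}
\end{corollary}

\begin{remark}
Theorem 2 of \cite{QE} concerns $\bU=\bu_\phi$ under the condition $\int_{\partial B}\bu_\phi\cdot\btau_w\,dS\equiv0$, a special case of (ii). It assumes strong Navier-Stokes solutions, strong convergence of the velocity in $L^3_{\rm loc}$ and of the pressure in $L^{3/2}_{\rm loc}$, and global integrability of both limits. None of these is needed here. We do ask that the data converge in $L^2(\Omega)$, where \cite{QE} asks for local convergence.

The conclusion of \cite{QE} on drag also follows from (i). For $\bphi=\grad\times(\frac12\vartheta\,\be(t)\times\bx)$, the right side of \eqref{friction} is the weak expression for $\int_0^t\mathbf F^\nu\cdot\be$, where $\mathbf F^\nu$ is the force on $B$. Under (i) it tends to $-\int_{\Sigma_t}P\,\bn\cdot\be\,d\sigma$, the contribution of the potential flow.
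\end{remark}

\begin{remark}
Kato's criterion requires the dissipation in $\Omega_{L\nu}$ to vanish, and Kelliher's \cite{kelliher07} requires $\hat\bu^\nu\to0$ in $L^2(\Sigma\times(0,L))$. Conditions (iii) and (vii) show that one need not exclude concentration. The product in (vi) is the one used in the half-plane in \cite{CEIV}, where it is assumed equicontinuous at the wall and $\bu^\nu$ is assumed bounded in $L^2_tL^\infty_x$. We need no bound or uniform integrability, and only one sign matters. Condition \eqref{aeDN} drops both the boundedness and the uniformity in the Drivas-Nguyen condition. A related almost-everywhere trace was introduced for bounded fields in \cite{DI}, to study energy conservation. For bounded domains, \cite[Theorem 1]{VY2} gives a bound of the form \eqref{separation} with $|\partial\Omega|\sup_\Sigma|\bU|^3$ in place of the surface integral and with an unspecified constant.
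\end{remark}

\begin{remark}
We do not know whether $\Lambda$ is finite, and we do not claim that finiteness would make (i) fail. As a heuristic, not used below, note that the classical logarithmic layer has $\overline{|\grad\bv|^2}\approx|\btau|^{3/2}/(\kappa\zeta)$ for large $\zeta$, which violates (W3). Anomalous drag on a smooth body, developing in finite time from potential data, would thus require near-wall statistics unlike the law of the wall.
\end{remark}

Our last result shows that Corollary \ref{cor} cannot be derived from the Euler equations and the energy inequality. For bounded $\Omega$, an \emph{admissible weak solution} with datum $\bU(0)$ is a field $\bu\in L^\infty(0,T_0;H)$ which satisfies the weak form of the Euler initial-value problem against divergence-free fields in $C_c^\infty(\Omega\times[0,T_0))$, and for which $\|\bu(t)\|_{L^2}\le\|\bU(0)\|_{L^2}$ for a.e.\ $t$. This is the class in which \cite[Theorem 3]{QE} gives uniqueness under the uniform Drivas-Nguyen condition.

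\begin{theorem}\label{thm:example}
Let $\Omega$ be bounded and suppose that $\bU(\by_0,0)\ne0$ at some $\by_0\in\partial\Omega$. There are $T_0\in(0,T]$, a compact set $\Gamma\subset\Omega\cup\{\by_0\}$, a field $\bW\in C^1(\bar\Omega\times[0,T_0])$ tangent to $\partial\Omega$, and an admissible weak solution $\bu$ with datum $\bU(0)$, such that $\bu=\bW$ outside $\Gamma\times[0,T_0]$ and
\[
\|\bu(t)\|_{L^2}<\|\bU(t)\|_{L^2}\quad\text{for a.e. }t\in(0,T_0).
\]
This solution satisfies \eqref{aeDN} at every point of $\Sigma_{T_0}$ with $\by\ne\by_0$, and it is not a viscosity solution.
\end{theorem}

\begin{remark}
The examples in \cite{BSW,VY1} concern particular shear flows and are irregular along a whole component of the boundary. Theorem \ref{thm:example} applies to every smooth solution that initially slips somewhere on the wall.
\end{remark}

\section{Proof of Theorem \ref{thm:layer}}

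Constants $C$ are independent of $\nu$, and estimates are understood for small $\nu$. In the coordinates $\bx=\by+d\,\bn(\by)$ the Jacobian is $1+O(d)$. Integration along normals gives
\begin{equation}\label{poincare}
\int_{\Omega_h}|\bu^\nu|^2\le Ch^2\int_{\Omega_h}|\grad\bu^\nu|^2,\qquad
\|\hat\bu^\nu\|_{L^2(\Sigma;H^1(0,L))}^2\le C_L\,\nu\int_0^T\!\!\int_\Omega|\grad\bu^\nu|^2 .
\end{equation}
By \eqref{apriori} we may assume that $\nu|\grad\bu^\nu|^2$ converges to a finite measure $Q$.

\subsection{Compactness}
The following is a variant of the Aubin-Lions lemma. Without the wall it would be false, because of the solutions $\alpha(s)\grad\Phi(\bxi)$ with $\Phi$ harmonic and $\alpha$ arbitrary.

\begin{lemma}\label{lem:compact}
Fix $R>0$ and a unit vector $\bn$, and let $\delta_k\to0$ be positive. Suppose that $\bv_k\in L^2(-R,R;H^1(B_R))$ is divergence-free, vanishes for $\zeta<-\delta_k$, solves Navier-Stokes in $K_R\cap\{\zeta>\delta_k\}$, and satisfies $\|\grad\bv_k\|_{L^2(K_R)}\le A$. Then $(\bv_k)$ has a subsequence that converges in $L^2(K_R)$.
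\end{lemma}

\begin{proof}
Among the divergence-free fields in $C_c^\infty(B_R\cap\{\zeta>0\})$ choose an $L^2$-dense sequence $(\bphi_m)$. We claim that for each $\epsilon>0$ there is an $N$ such that, with norms and inner products in $L^2(B_R)$,
\begin{equation}\label{ehrling}
\|\bw\|\le\epsilon\|\grad\bw\|+N\sum_{m\le N}|(\bw,\bphi_m)|
\end{equation}
for all divergence-free $\bw\in H^1(B_R)$ that vanish for $\zeta<-1/N$.

Otherwise there are counterexamples $\bw_N$ with $\|\bw_N\|=1$. They satisfy $\|\grad\bw_N\|\le1/\epsilon$ and $|(\bw_N,\bphi_m)|\le1/N$ for $m\le N$. By Rellich's theorem a subsequence converges in $L^2$ to a divergence-free $\bw\in H^1(B_R)$ of norm $1$, which vanishes for $\zeta<0$ and is orthogonal to every $\bphi_m$. Testing with curls shows that $\grad\times\bw=0$ for $\zeta>0$. Since $\grad\bw\in L^2(B_R)$, the curl vanishes in all of $B_R$. Thus $\bw$ is harmonic in $B_R$ and zero on half of it. So $\bw=0$, a contradiction.

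By Poincar\'e's inequality, $\bv_k$ is bounded in $L^2(K_R)$. For fixed $m$ and large $k$,
\[
\frac{d}{ds}(\bv_k,\bphi_m)=\int_{B_R}\big[\bv_k\cdot\Delta\bphi_m+\bv_k\otimes\bv_k:\grad\bphi_m\big].
\]
Hence $(\bv_k,\bphi_m)$ is bounded in $W^{1,1}(-R,R)$, which embeds compactly in $L^2(-R,R)$. Along a diagonal subsequence these functions converge in $L^2(-R,R)$ for every $m$. Apply \eqref{ehrling} to $\bv_k(s)-\bv_l(s)$ and take the $L^2$ norm in $s$. We get $\limsup_{k,l\to\infty}\|\bv_k-\bv_l\|_{L^2(K_R)}\le2\epsilon A$, and $\epsilon$ is arbitrary.
\end{proof}

The field $\bv_z^\nu$ is divergence-free, and $\grad\bv_z^\nu\in L^2_{\rm loc}(\R^4)$ by the no-slip condition. In $K_R$ it vanishes for $\bxi\cdot\bn(\by)<-CR^2\nu$. If $R\nu\le t\le T-R\nu$, it solves Navier-Stokes in $K_R\cap\{\bxi\cdot\bn(\by)>CR^2\nu\}$.

Let $e_R(\bv)=\int_{K_R}|\grad\bv|^2\in[0,\infty]$, a lower semicontinuous function on $X$. For fixed $(\bx,t')$, the set of $z\in\Sigma$ with $(\bx,t')\in z+K_{R\nu}$ has measure at most $C(R\nu)^3$. By the inequality of Poincar\'e and the theorem of Fubini,
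\begin{equation}\label{eR}
\int_\Sigma\Big(\|\bv_z^\nu\|_{L^2(K_R)}^2+e_R(\bv_z^\nu)\Big)d\sigma\le\frac{C_R}{\nu^2}\int_\Sigma\int_{z+K_{R\nu}}|\grad\bu^\nu|^2\,d\sigma\le C_RM .
\end{equation}

Let $\Pi^\nu$ be the image of $\sigma$ under the continuous map $z\mapsto(z,\bv_z^\nu)\in\Sigma\times X$. We show that these measures are tight. Fix $R\in\mathbb N$ and $\epsilon>0$, and let
\[
\Sigma^\nu=\{z\in\Sigma:\ R\nu\le t\le T-R\nu,\ e_R(\bv_z^\nu)\le A^2\}.
\]
For large $A$, \eqref{eR} gives $\sigma(\Sigma\setminus\Sigma^\nu)\le2^{-R}\epsilon$ for all but finitely many $\nu$. For the exceptional $\nu$ redefine $\Sigma^\nu=\Sigma$.

The set $\bigcup_\nu\{\bv_z^\nu|_{K_R}:z\in\Sigma^\nu\}$ has compact closure $\mathcal K_R$ in $L^2(K_R)$. Indeed, any sequence in it has a subsequence along which $z$ converges and $\nu$ either is constant or tends to zero. Continuity applies in the first case and Lemma \ref{lem:compact} in the second. The set $\mathcal K=\{\bv:\bv|_{K_R}\in\mathcal K_R\text{ for all }R\ge1\}$ is then compact in $X$, and $\Pi^\nu(\Sigma\times(X\setminus\mathcal K))\le\epsilon$ for all $\nu$.

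By Prokhorov's theorem a subsequence of $\Pi^\nu$ converges to a measure $\Pi$ with first marginal $\sigma$. Its disintegration $d\Pi=d\PP_z\,d\sigma$ gives (a).

\subsection{The limits are wall layers}
Every $(z,\bv)$ in the support of $\Pi$ is a limit of points $(z_k,\bv_{z_k}^{\nu_k})$ with $\nu_k\to0$. If $0<t<T$, the three properties in (W1) pass to this limit, because the convergence is strong in $L^2_{\rm loc}$. So (W1) holds for a.e.\ $z$.

For (W2), fix $\be\in\mathbb Q^3$ and $c\in\mathbb Q$. Let $\bet(\by)$ be the tangential part of $\be$ at $\by$, and let $\by\mapsto\by_\nu$ be the flow of $\bet$ on $\partial\Omega$ at time $\nu$. The map $z\mapsto z_\nu=(\by_\nu,t+c\nu)$ has Jacobian $J_\nu\to1$, and $(z_\nu-z)/\nu\to(\bet(\by),c)$, both uniformly. Let $F$ be bounded and continuous, and zero for $t$ outside a compact subset of $(0,T)$. Changing variables,
\[
\int F\,d\Pi^\nu=\int F\Big(z_\nu,\bv\big(\cdot+\tfrac{z_\nu-z}{\nu}\big)\Big)J_\nu(z)\,d\Pi^\nu(z,\bv).
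\]
Translation is jointly continuous on $\R^4\times X$, so the uniformly bounded integrands on the right converge uniformly on compact sets. By tightness,
\[
\int F\,d\Pi=\int F\big(z,\bv(\cdot+(\bet(\by),c))\big)\,d\Pi .
\]
Thus for a.e.\ $z$ the measure $\PP_z$ is invariant under a dense set of the translations in (W2), and by continuity under all of them.

By \eqref{eR} and lower semicontinuity, $\int e_R\,d\PP_z<\infty$ for all $R$ and a.e.\ $z$. To finish (W3) we compare averages of blow-ups with averages over the Kato layer. Fix a nonnegative $\chi\in C_c([0,\infty))$ with $\int_{\R^3}\chi(|\bx|^2)\,d\bx=1$. For $f\in C_c(\partial\Omega\times(0,T))$ and $\lambda\in C_c(\R)$ put
\[
\rho_z(\bxi,s)=f(z)\,\lambda(\zeta)\,\chi(|\bxi_\parallel|^2+s^2),
\]
where $\zeta$ and $\bxi_\parallel$ refer to $\bn(\by)$.

\begin{lemma}\label{lem:average}
Let $G^\nu$ vanish outside $\Omega\times(0,T)$, and suppose that $\nu^{-1}\int_0^T\!\int_{\Omega_{L\nu}}|G^\nu|$ stays bounded for each $L$. Then
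\[
\int_\Sigma\iint\rho_z(\bxi,s)\,G^\nu(\by+\nu\bxi,t+\nu s)\,d\bxi\,ds\,d\sigma
=\frac1\nu\int_0^T\!\!\int_\Omega f(\pi\bx,t)\,\lambda\Big(\frac d\nu\Big)G^\nu+o(1).
\]
\end{lemma}

\begin{proof}
The left side equals $\nu^{-1}\int_0^T\!\int_\Omega k_\nu G^\nu$, where
\[
k_\nu(\bx,t')=\nu^{-3}\int_\Sigma\rho_z\Big(\frac{\bx-\by}\nu,\frac{t'-t}\nu\Big)d\sigma(z).
\]
There is a fixed $L$ such that $k_\nu$ and $\lambda(d/\nu)$ vanish for $d(\bx)\ge L\nu$. For $\bx\in\Omega_{L\nu}$, only points $\by$ within $O(\nu)$ of $\pi\bx$ contribute. Write them as a graph over the tangent plane, $\by=\pi\bx-\nu\bet+O(\nu^2)$ with $\bet\perp\bn(\bx)$. Then
\[
\frac{\bx-\by}\nu=\frac{d(\bx)}\nu\bn(\bx)+\bet+O(\nu),\quad\bn(\by)=\bn(\bx)+O(\nu),\quad dS=\nu^2(1+O(\nu))\,d\bet .
\]
Since $f$, $\lambda$ and $\chi$ are uniformly continuous, $k_\nu(\bx,t')-f(\pi\bx,t')\lambda(d(\bx)/\nu)\to0$ uniformly.
\end{proof}

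Take $G^\nu=\nu^2|\grad\bu^\nu|^2$, $f\ge0$ and $0\le\lambda\le1$. The function $(z,\bv)\mapsto\iint\rho_z|\grad\bv|^2$, read as $+\infty$ unless $\grad\bv\in L^2_{\rm loc}(\{\rho_z>0\})$, is nonnegative and lower semicontinuous. By (a), (W2) and the lemma,
\[
\int_\Sigma f\int\lambda\,\overline{|\grad\bv|^2}\,d\zeta\,d\sigma\le\liminf_{\nu\to0}\int_0^T\!\!\int_\Omega f(\pi\bx,t)\lambda(d/\nu)\,\nu|\grad\bu^\nu|^2\le\int_\Sigma f\,dQ ,
\]
where the bar refers to $\PP_z$. For the last inequality, bound $\lambda(d/\nu)$ by a fixed continuous cutoff equal to $1$ near the wall, and then shrink its support. Letting $\lambda\uparrow1$ proves (W3) and (b). Proposition \ref{prop} now gives \eqref{pointwise}.

\subsection{Identification of the friction}
Apply Lemma \ref{lem:average} to the components of $\bu^\nu$, as \eqref{poincare} allows. The function $(z,\bv)\mapsto\iint\rho_z\bv$ is continuous, and by \eqref{eR} it is bounded in $L^2(\Pi^\nu)$ uniformly in $\nu$. Its integrals against $\Pi^\nu$ therefore converge to its integral against $\Pi$. Writing $\bar\bv_z$ for the mean profile of $\PP_z$, we get $\iint f\lambda\,\hat\bu^\nu\,d\zeta\,d\sigma\to\iint f\lambda\,\bar\bv_z\,d\zeta\,d\sigma$. With \eqref{poincare} this yields
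\begin{equation}\label{meanlimit}
\hat\bu^\nu\rightharpoonup\bar\bv_z(\zeta)\quad\text{weakly in }L^2(\Sigma;H^1(0,L))\text{ for every }L .
\end{equation}
In particular $\btau_w(z)=\lim_{\zeta\to0}\bar\bv_z(\zeta)/\zeta$ is measurable.

We now use Kato's corrector \cite{kato}. Fix $\gamma\in C_c^\infty([0,1))$ with $\gamma(0)=0$ and $\gamma'(0)=1$. Extend a smooth tangent field $\bpsi$ by $\bpsi(\bx,t)=\bpsi(\pi\bx,t)$, and for small $h$ set
\begin{equation}\label{corrector}
\bphi_h=\grad\times\big(h\gamma(d/h)\,\bpsi\times\bn\big)=\gamma'(d/h)\,\bpsi+h\gamma(d/h)\,\grad\times(\bpsi\times\bn).
\end{equation}
This field is divergence-free, equals $\bpsi$ on the wall and vanishes outside $\Omega_h$. With the convention $(\grad\bphi)_{ij}=\partial_j\varphi_i$,
\begin{equation}\label{gradcorrector}
\big|\grad\bphi_h-h^{-1}\gamma''(d/h)\,\bpsi\otimes\bn\big|\le C\big(|\bpsi|+|\grad\bpsi|+h|\grad^2\bpsi|\big).
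\end{equation}

Insert $\bphi_h$ in \eqref{friction} with $h=\epsilon\nu$, $0<\epsilon<1$. The endpoint terms and the term with $\partial_t\bphi_h$ are $O(h^{1/2})$ by \eqref{apriori}. The quadratic term is at most $Ch^{-1}\int_0^T\!\int_{\Omega_h}|\bu^\nu|^2\le C\epsilon$ by \eqref{poincare}. In the viscous term, the remainder in \eqref{gradcorrector} and the deviation of the Jacobian from $1$ each contribute at most $C\nu\int_0^T\!\int_{\Omega_h}|\grad\bu^\nu|\le C\nu$. Thus, uniformly in $t$ and $\epsilon$,
\[
\langle\btau_w^\nu,\bpsi\rangle_t=-\frac1\epsilon\int_{\Sigma_t}\int_0^\epsilon\gamma''(\zeta/\epsilon)\,\partial_\zeta\hat\bu^\nu\cdot\bpsi\,d\zeta\,d\sigma+O(\epsilon+\nu^{1/2}).
\]
For fixed $\epsilon$ the integral is equicontinuous in $t$, by \eqref{poincare} and Cauchy-Schwarz. By \eqref{meanlimit} it converges, uniformly in $t$, to the same expression with $\bar\bv_z'$ in place of $\partial_\zeta\hat\bu^\nu$. By \eqref{layerbounds}, replacing $\bar\bv_z'$ by $\btau_w(z)$ costs at most $C\epsilon\int_\Sigma\cD(\PP_z)\,d\sigma\le C\epsilon M$. Since $-\int_0^1\gamma''=1$, we conclude that
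\[
\limsup_{\nu\to0}\,\sup_t\Big|\langle\btau_w^\nu,\bpsi\rangle_t-\int_{\Sigma_t}\btau_w\cdot\bpsi\,d\sigma\Big|\le C\epsilon .
\]
Letting $\epsilon\to0$ proves (c). \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Relative energy}
We begin with the standard relative energy computation \cite{BT,wiedemann,QE}, arranged so that it applies to weak solutions. Omit the index $\nu$ on $\bu$ and $\ba$, and put $\bg=\bU-\bb$ and $\bw=\bu-\bU=\ba-\bg$. Then $\bg\in C^1([0,T];H\cap H^1)$ has trace $\bU|_{\partial\Omega}$, and \eqref{residual} gives
\[
-\Big[\int_\Omega\ba\cdot\bg\Big]_0^t=\langle\btau_w^\nu,\bU\rangle_t+\int_0^t\!\!\int_\Omega\big[-\ba\cdot\partial_t\bg+(\partial_t(\bb-\bV)+\bu\cdot\grad\bu)\cdot\bg+\nu\grad\bu:\grad\bg\big].
\]
At almost every time, $\int_\Omega(\bu\cdot\grad\ba)\cdot\ba=\int_\Omega(\bu\cdot\grad\bw)\cdot\bw=0$. In particular we may replace $\bu\cdot\grad\bb$ by $\bu\cdot\grad\bu$ in \eqref{energy}. Adding \eqref{energy} and the identity $[\frac12\|\bg\|_{L^2}^2]_0^t=\int_0^t\!\int_\Omega\bg\cdot\partial_t\bg$ to the last display, we obtain
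\[
\Big[\tfrac12\|\bw\|_{L^2}^2\Big]_0^t\le\langle\btau_w^\nu,\bU\rangle_t-\int_0^t\!\!\int_\Omega\big[(\partial_t(\bU-\bV)+\bu\cdot\grad\bU)\cdot\bw+\nu\grad\bu:\grad\bw\big].
\]
By \eqref{euler}, $\partial_t(\bU-\bV)+\bU\cdot\grad\bU$ is a square-integrable gradient, so it is orthogonal to $\bw\in H$. Also $\nu\int_0^T\!\int_\Omega|\grad\bu||\grad\bU|\le C\nu^{1/2}$. Therefore
\begin{equation}\label{relative}
\Big[\tfrac12\|\bw\|_{L^2}^2\Big]_0^t+\nu\int_0^t\!\!\int_\Omega|\grad\bu^\nu|^2\le\langle\btau_w^\nu,\bU\rangle_t+\int_0^t\|\bS\|\,\|\bw\|_{L^2}^2\,ds+C\nu^{1/2}.
\end{equation}

Let $E(t)=\limsup_{\nu\to0}\frac12\|\bu^\nu(t)-\bU(t)\|_{L^2}^2$, which is bounded and measurable. The lower limit of the dissipation in \eqref{relative} is at least $Q(\bar\Omega\times[0,t))$. Theorem \ref{thm:layer}(b),(c) and Fatou's lemma, which applies because of \eqref{apriori}, give
\begin{equation}\label{limitenergy}
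E(t)\le\int_{\Sigma_t}\big(\bU\cdot\btau_w-\cD(\PP_z)\big)\,d\sigma+2\int_0^t\|\bS\|E\,ds .
\end{equation}
If $\Lambda<\infty$, the first integrand is at most
\[
\max_{x\ge0}\big(|\bU|x-\Lambda x^{3/2}\big)=\frac{4|\bU|^3}{27\Lambda^2}.
\]
If $\Lambda=\infty$, then $\btau_w=0$, the integrand is nonpositive, and (ii) holds. In both cases Gr\"onwall's inequality gives \eqref{separation}. It remains to prove the equivalences.

\subsection{Conditions (i)--(iii)}
Assume (ii). By \eqref{layerbounds} the first integral in \eqref{limitenergy} is nonpositive, so $E\equiv0$. Hence $\bu^\nu(t)-\bU(t)\to0$ in $L^2$ for every $t$, boundedly in $t$. Pass to the limit in \eqref{friction} with $\bphi=\bphi_h$ and $h$ fixed:
\[
\int_\Sigma\btau_w\cdot\bpsi\,d\sigma=-\int_0^T\!\!\int_\Omega(\partial_t\bU+\bU\cdot\grad\bU)\cdot\bphi_h=\int_0^T\!\!\int_\Omega\grad P\cdot\bphi_h=0 .
\]
So $\btau_w=0$, and $\langle\btau_w^\nu,\bU\rangle_t\to0$ uniformly in $t$. Gr\"onwall's inequality in \eqref{relative} now gives (i).

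Conversely, assume (i). Then $Q=0$, so (iii) holds. By \eqref{poincare}, $\hat\bu^\nu\to0$ in $L^2(\Sigma\times(0,L))$ for every $L$, which gives (v)--(vii). Condition (iv) holds because $\bU$ is bounded and $\bU\cdot\bn=O(d)$.

We finish by showing that each of (iii)--(vii) implies $\bU\cdot\btau_w\le0$ a.e., and hence (ii). For (iii) this is immediate from \eqref{pointwise}.

\subsection{Condition (iv)}
Let $m(z,r)$ and $m_n(z,r)$ be the upper limits as $\nu\to0$ of $r^{-4}\int_{C_r(z)}|\bu^\nu|^2$ and $r^{-4}\int_{C_r(z)}|\bu^\nu\cdot\bn|^2$. The sets
\[
A_j=\{z\in\Sigma:\ m(z,r)\le j\text{ for all }0<r<1/j\},\qquad j=1,2,\dots,
\]
cover almost all of $\Sigma$. They are Borel, since it suffices to test rational $r$. We measure distances by $\max\{|\bx-\bx'|,|t-t'|\}$. Small balls of radius $r$ in $\Sigma$ then have measure comparable to $r^3$, and Lebesgue's differentiation theorem holds.

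By Theorem \ref{thm:layer}, $\btau_w$ is an integrable function. So it is enough to prove that $\be:=\btau_w(z_0)$ vanishes when $0<t_0<T$, $z_0$ is a Lebesgue point of $\btau_w$, $z_0\in A_j$ is a density point of $A_j$, and $\liminf_{r\to0}m_n(z_0,r)=0$.

Take a nonnegative $\chi_0\in C_c^\infty(K_{1/2})$ equal to $1$ on $K_{1/4}$, and let
\[
\bpsi_r(z)=\chi_0\Big(\frac{z-z_0}r\Big)\big(\be-(\be\cdot\bn(\by))\bn(\by)\big).
\]
Since $\btau_w$ is tangent, there is a $c>0$ such that
\begin{equation}\label{lebesgue}
r^{-3}\int_\Sigma\btau_w\cdot\bpsi_r\,d\sigma\ge c|\be|^2-o(1)\quad\text{as }r\to0 .
\end{equation}
Fix $0<\eta<1/4$ and extend $\bpsi_r$ by \eqref{corrector} with $h=\eta r$. The extension vanishes outside the slab
\[
Y=\{(\bx,t):\ \bx\in\Omega_{\eta r},\ (\pi\bx,t)\in z_0+K_{r/2}\}\subset C_r(z_0).
\]
Both $|\partial_t\bphi_h|$ and the right side of \eqref{gradcorrector} are at most $C/r$, with $C$ independent of $\eta$ and $r$. Let $\nu\to0$ in \eqref{friction} with $r$ fixed. The viscous term disappears, and
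\begin{equation}\label{slab}
\Big|\int_\Sigma\btau_w\cdot\bpsi_r\,d\sigma\Big|\le C\limsup_{\nu\to0}\int_Y\Big(\frac{|\bu^\nu|\,|\bu^\nu\cdot\bn|}{\eta r}+\frac{1+|\bu^\nu|^2}r\Big).
\end{equation}

Because $z_0$ is a density point, for small $r$ every point of $\Sigma\cap(z_0+K_{r/2})$ lies within $\eta r$ of $A_j\cap(z_0+K_r)$. A maximal $\eta r$-separated subset of the latter set has at most $C\eta^{-3}$ points $z_i$, and the sets $C_{3\eta r}(z_i)$ cover $Y$. Consequently
\[
\limsup_{\nu\to0}\int_Y(1+|\bu^\nu|^2)\le C\eta^{-3}j(\eta r)^4=Cj\eta r^4 .
\]
Apply Cauchy-Schwarz on $C_r(z_0)$ to the first term in \eqref{slab}, and combine with \eqref{lebesgue}:
\[
c|\be|^2\le C\eta^{-1}\big(j\,m_n(z_0,r)\big)^{1/2}+Cj\eta+o(1).
\]
Let $r\to0$ along radii for which $m_n(z_0,r)\to0$, and then let $\eta\to0$. This gives $\be=0$.

\subsection{Conditions (v)--(vii)}
Since $\hat\bu^\nu$ is bounded in $L^2(\Sigma\times(0,L))$, (v) implies (vi). Assume (vi), and define
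\[
\Theta(z,\bw)=\min\big\{1,[(\bw\cdot\bn(\by))(\bw\cdot\bU(z))]_-\big\},\qquad z\in\Sigma,\ \bw\in\R^3 .
\]
Apply Lemma \ref{lem:average} with $G^\nu(\bx,t)=\Theta((\pi\bx,t),\bu^\nu(\bx,t))$ near the wall. The right side tends to zero by (vi). Since $\Theta(z,0)=0$ and $|\Theta(z,\bw)-\Theta(z',\bw)|\le C|z-z'||\bw|^2$, we have on the support of $\rho_z$
\[
|G^\nu(\by+\nu\bxi,t+\nu s)-\Theta(z,\bv_z^\nu(\bxi,s))|\le C\nu|\bv_z^\nu(\bxi,s)|^2 .
\]
By \eqref{eR} this error has integral $O(\nu)$. The function $F(z,\bv)=\iint\rho_z\Theta(z,\bv)\,d\bxi\,ds$ is bounded and continuous, so Theorem \ref{thm:layer}(a) gives $\int F\,d\Pi=0$.

As $f$ and $\lambda$ are arbitrary, $\overline{\Theta(z,\bv)}(\zeta)=0$ for a.e.\ $(z,\zeta)$. Hence $\overline{v_n\bv_\parallel}\cdot\bU(z)\ge0$, and \eqref{stress} yields
\[
\btau_w(z)\cdot\bU(z)\le\bar\bv_z'(\zeta)\cdot\bU(z)\quad\text{for a.e. }\zeta>0 .
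\]
The right side belongs to $L^2(0,\infty)$, so the left side cannot be positive.

Finally, assume (vii). The functions $(\hat\bu^\nu\cdot\bU)_+$ are bounded in $L^2$ and tend to zero in measure, so they tend to zero in $L^1(\Sigma\times(0,L))$. By \eqref{meanlimit}, $\bar\bv_z(\zeta)\cdot\bU(z)\le0$ for $0<\zeta<L$ and a.e.\ $z$. Dividing by $\zeta$ and letting $\zeta\to0$ gives $\btau_w\cdot\bU\le0$ a.e. \qed

\section{Proof of Theorem \ref{thm:example}}

As in \cite{BSW}, we construct a subsolution and then apply convex integration. Our Reynolds stress is purely radial, like the stress under a point load in classical elasticity. We use two known results. The first is due to Temam \cite{temam}.

\begin{lemma}\label{lem:temam}
Let $\Omega\subset\R^3$ be smooth and bounded, $\bW_0\in H\cap H^4(\Omega)$ and $\bff\in L^1(0,T;H^4(\Omega))$. For some $T_0>0$ the Euler equations with force $\bff$ and datum $\bW_0$ have a solution $\bW\in L^\infty(0,T_0;H\cap H^4(\Omega))$.
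\end{lemma}

The second is the local form of the construction of De Lellis and Sz\'ekelyhidi \cite{DS}. It is the case of unit density of the convex integration lemma in \cite[Section 3]{CVY}.

\begin{lemma}\label{lem:ci}
Let $\mathcal C\subset\R^3\times(0,\infty)$ be an open cube. Let $\bW$ be a vector field and $\mathsf A$ a symmetric positive definite matrix field, both continuous on $\overline{\mathcal C}$. There are a vector field $\bw\in L^\infty(\R^4)$ and a symmetric trace-free matrix field $\mathsf Z\in L^\infty(\R^4)$, both zero outside $\mathcal C$, such that
\begin{equation}\label{linear}
\grad\cdot\bw=0,\qquad\partial_t\bw+\grad\cdot\mathsf Z=0
\end{equation}
in the sense of distributions on $\R^4$, and a.e.\ in $\mathcal C$
\begin{equation}\label{constraint}
(\bW+\bw)\otimes(\bW+\bw)=\bW\otimes\bW+\mathsf A+\mathsf Z .
\end{equation}
\end{lemma}

Place the origin at $\by_0$, and write $\bx=r\bth$ with $|\bth|=1$. The vector $\bU_*=\bU(\by_0,0)$ is nonzero and orthogonal to $\bn(\by_0)$. So there are $c>0$ and a smooth $g\ge0$ on the unit sphere, with integral $1$ and supported near the direction of $\bn(\by_0)-\bU_*$, such that
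\[
\bth\cdot\bn(\by_0)\ge c\quad\text{and}\quad\bth\cdot\bU_*\le-2c\qquad\text{on }\operatorname{supp}g .
\]
For small $r_0$ the cone $\Gamma=\{r\bth:0\le r\le r_0,\ \bth\in\operatorname{supp}g\}$ lies in $\Omega\cup\{\by_0\}$. Let $\beta$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\epsilon=c/28$, and for $0<t<r_0/\epsilon$ define
\[
\mathsf R(\bx,t)=t^6\,\beta\Big(\frac r{\epsilon t}\Big)\frac{g(\bth)}{r^2}\,\bth\otimes\bth .
\]
This tensor is positive semidefinite, smooth in $\Omega$ and supported in $\Gamma$, and $\int_\Omega\operatorname{tr}\mathsf R\le\epsilon t^7$. For a scalar $k$ one has $\grad\cdot(k\,\bth\otimes\bth)=r^{-2}\partial_r(r^2k)\,\bth$. Hence in $\Omega$
\[
\bff:=-\grad\cdot\mathsf R=\frac{t^5}\epsilon\Big|\beta'\Big(\frac r{\epsilon t}\Big)\Big|\frac{g(\bth)}{r^2}\,\bth,\qquad\int_\Omega|\bff|=t^6 .
\]

The force has the form $t^3\mathbf F(\bx/t)$ with $\mathbf F\in C_c^\infty(\R^3)$. So $\|\bff(t)\|_{H^4}\le Ct^{1/2}$, and $\bff$ is continuous in $H^4$ down to $t=0$. Let $\bW$ be given by Lemma \ref{lem:temam} with datum $\bU(0)$, where we take $T_0<\min\{T,r_0/\epsilon\}$. Applying the Leray projection to the equation gives $\partial_t\bW\in L^\infty_tH^3$. Then $\bW\in C_tH^3$ and $\partial_t\bW\in C_tH^2$, so that $\bW\in C^1(\bar\Omega\times[0,T_0])$.

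The support of $\bff(t)$ shrinks to $\by_0$ as $t\to0$. After decreasing $T_0$ we therefore have $\bth\cdot\bW\le-c$ on it, and
\begin{equation}\label{loss}
\|\bW(t)\|_{L^2}^2=\|\bU(0)\|_{L^2}^2+2\int_0^t\!\!\int_\Omega\bff\cdot\bW\le\|\bU(0)\|_{L^2}^2-\tfrac27ct^7 .
\end{equation}

Let $\mathsf A=\mathsf R+(\operatorname{tr}\mathsf R)\,\mathsf I$. It is positive definite on the open set $\mathcal O=\{\operatorname{tr}\mathsf R>0\}\subset\Omega\times(0,T_0)$ and zero elsewhere. Up to a null set, $\mathcal O$ is a countable disjoint union of open cubes whose closures lie in $\mathcal O$. Apply Lemma \ref{lem:ci} in each cube, and let $\bw$ and $\mathsf Z$ be the sums of the resulting fields. By \eqref{constraint} and its trace, $|\bw|^2+|\mathsf Z|\le C(1+\operatorname{tr}\mathsf R)$. The sums thus converge in $L^1(\R^4)$, so \eqref{linear} holds on $\R^4$, and \eqref{constraint} holds a.e.\ in $\Omega\times(0,T_0)$. Since $\bw$ is divergence-free on $\R^3$ and vanishes outside $\Gamma$, we have $\bw\in L^\infty(0,T_0;H)$.

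Set $\bu=\bW+\bw$. Let $\bphi\in C_c^\infty(\Omega\times[0,T_0))$ be divergence-free, so that $\mathsf A:\grad\bphi=\mathsf R:\grad\bphi$. From \eqref{linear}, \eqref{constraint} and the equation for $\bW$,
\[
\int_0^{T_0}\!\!\int_\Omega\big[\bu\cdot\partial_t\bphi+\bu\otimes\bu:\grad\bphi\big]+\int_\Omega\bU(0)\cdot\bphi(0)=\int_0^{T_0}\!\!\int_\Omega\big[\mathsf R:\grad\bphi-\bff\cdot\bphi\big]=0 .
\]
So $\bu$ is a weak solution of the unforced Euler equations with datum $\bU(0)$. The trace of \eqref{constraint} reads $|\bu|^2=|\bW|^2+4\operatorname{tr}\mathsf R$. By \eqref{loss} and conservation of energy for $\bU$, for a.e.\ $t\in(0,T_0)$,
\[
\|\bu(t)\|_{L^2}^2\le\|\bU(0)\|_{L^2}^2-\big(\tfrac27c-4\epsilon\big)t^7=\|\bU(t)\|_{L^2}^2-\tfrac17ct^7 .
\]
Thus $\bu$ is admissible and differs from $\bU$. Near every wall point other than $\by_0$ it coincides with the tangent $C^1$ field $\bW$, so \eqref{aeDN} holds there. By Corollary \ref{cor}, applied on $[0,T_0]$, it is not a viscosity solution. \qed

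\end{document}
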